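\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator\E{\mathsf{E}}

\begin{document}

\title{An Elementary Proof of the Minimax Bound for Remote Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In remote prediction, one node observes $X$ and another must predict $Y$ from a
short description of $X$. Li, Wu, \"Ozg\"ur and El Gamal showed that when the
distribution of $(X,Y)$ ranges over a convex set, the minimax risk-rate cost is
within a logarithmic gap of an expression involving mutual information. Their
proof relies on the strong functional representation lemma and on a topological
minimax argument. We give a short, self-contained proof that uses neither. The
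main observation is that Metropolis swaps can insert the desired prediction
into an i.i.d.\ codebook without changing the distribution of the codebook, at
a position that is conditionally geometric. A Cauchy sequence argument in the
style of Kemperman then selects one code for the whole convex set. The proof
holds for general alphabets, covers the single-distribution and minimax
theorems together, and reduces the minimax gap from $2\log(I+1)+6$ to
$\log(I+3)+3.36$ bits.
\end{abstract}

\section{Introduction}

A predictor learned from finitely many samples has to work under a distribution
that is only approximately known. The minimax approach to learning accounts for
this by evaluating the predictor under the least favorable member of an
ambiguity set $\Gamma$. If the observation must also be sent over a
communication link, the length of its description becomes part of the cost.
Li, Wu, \"Ozg\"ur and El Gamal~\cite{lwoe} formulated this problem. Their main
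theorem states that for convex $\Gamma$, the description length can be replaced
by a mutual information at the price of a logarithmic gap.

The proof in~\cite{lwoe} has two ingredients. The first is a form of the strong
functional representation lemma~\cite{sfrl}, which simulates a channel exactly
by sending an index into a shared random codebook. Bounds of this kind are
usually derived from greedy rejection sampling~\cite{harsha,agrs}, whose
acceptance probabilities are defined by a recursion, or from a Poisson
process~\cite{sfrl,pointwise}. The recent sharp results
in~\cite{optconst,functional} also use a Poisson process, which~\cite{optconst}
analyzes very concisely through the Mecke equation. The ring toss
code~\cite{ringtoss} uses ordinary rejection sampling, but needs a bounded
likelihood ratio. These last three works design their codes for a known input
distribution. The second ingredient is a codebook distribution that is good for
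all of $\Gamma$. It is obtained in~\cite{lwoe} by adapting Haussler's proof of
the redundancy-capacity theorem~\cite{haussler}, using weak convergence,
separate arguments for tight and non-tight families, and Sion's minimax
theorem~\cite{sion}.

In this paper, we replace both ingredients by direct arguments. For the first,
we generate the output \emph{before} the codebook. Holding a sample of the
desired output, we walk along an i.i.d.\ list and offer to swap with each entry
according to the Metropolis rule. The list left behind is still i.i.d., so it
can serve as common randomness. The original sample sits at the position of the
first swap. The simulation is therefore exact by construction, and the rate
analysis reduces to the mean of a geometric random variable. For the second
ingredient, we show that the code parameters best suited to nearly worst-case
distributions form a Cauchy sequence, and we use its limit. No point process,
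compactness argument or minimax theorem is needed.

Several ideas here are borrowed. The swap is the exchange move of parallel
tempering~\cite{geyer}, and the sample being held follows the independent
Metropolis--Hastings chain~\cite{hastings,liu}, whose holding times are well
known to be geometric. This chain was used for exact sampling
in~\cite{corcoran}. Drawing an index from its posterior distribution given the
codebook is the principle behind the likelihood encoder~\cite{likelihood} and
the permuted scheme for finite input alphabets in~\cite{rowan}. We encode the
index with a power-law code as in~\cite{sfrl}. The Cauchy sequence argument
adapts Kemperman's treatment of channel capacity~\cite{kemperman};
see~\cite{nakiboglu} for its extension to convex constraint sets. What we have
not seen elsewhere is the use of swaps to prove the channel simulation bound,
and the use of Kemperman's argument to choose the power law together with the
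codebook distribution. The latter removes one of the two logarithms from the
gap in~\cite{lwoe}.

\subsection*{Notation}

Logarithms are to base 2, and $|M|$ is the length of a binary string $M$.
Alphabets are standard Borel spaces. We write $\kappa$ for a channel
$P_{\hat Y|X}$ and $\kappa_x$ for its output distribution on input $x$. Suppose
$(X,Y)\sim P$ and $\hat Y$ is generated from $X$ through $\kappa$. We then
denote the distribution of $\hat Y$ by $Q_P$, and set
\[
I_P=I(X;\hat Y),\qquad D_P(Q)=\E_P\big[D(\kappa_X\|Q)\big].
\]
The total variation distance is written $\|Q-Q'\|$.

\section{Problem Formulation}

We use the setting of~\cite{lwoe}. A descriptor and an estimator share a random
variable $W$ that is independent of $(X,Y)$. The descriptor sends $M=g(X,W)$,
which belongs to a prefix-free code that may depend on $W$. The estimator
outputs $\hat Y=f(M,W)$. Given a loss function $\ell$, a weight $\lambda>0$ and
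a nonempty set $\Gamma$ of distributions of $(X,Y)$, the minimax risk-rate cost
is
\[
L^*_\lambda=\inf_{W,g,f}\ \sup_{P\in\Gamma}
\Big(\E_P[\ell(\hat Y,Y)]+\lambda\E_P[|M|]\Big).
\]
So that such sums make sense, all risks $\E_P[\ell(\hat Y,Y)]$ are understood
to exist in $(-\infty,\infty]$. The loss need not be bounded, and $\Gamma$ need
not be closed.

\section{Main Results}

Define
\[
\varphi(u)=u+\log(u+3)+c,\qquad c=\log\frac{2e^2}{\log e}<3.36.
\]

\begin{thm}\label{thm:main}
If $\Gamma$ is convex, then
\[
\inf_{\kappa}\sup_{P\in\Gamma}\Big(\E_P[\ell(\hat Y,Y)]+\lambda I_P\Big)
\ \le\ L^*_\lambda\ \le\
\inf_{\kappa}\sup_{P\in\Gamma}\Big(\E_P[\ell(\hat Y,Y)]+\lambda\varphi(I_P)\Big).
\]
\end{thm}

Since $c+\log 3<5$, we have for all $u\ge0$
\[
\varphi(u)\ <\ u+\log(u+1)+5\ <\ u+2\log(u+1)+6 .
\]
Hence Theorem~\ref{thm:main} contains the minimax
theorem~\cite[Theorem~2]{lwoe}. Taking $\Gamma=\{P\}$, it also contains the
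single-distribution theorem~\cite[Theorem~1]{lwoe}.

The proof uses only textbook properties of information measures (see,
e.g.,~\cite{pw}). These include the inequalities of Kraft and Pinsker, the
lower semicontinuity of relative entropy under convergence in total variation,
and the identity
\begin{equation}\label{eq:golden}
D_P(Q)=I_P+D(Q_P\|Q).
\end{equation}
Fix a channel $\kappa$. We first show how to simulate it with a codebook drawn
from an arbitrary distribution $Q$.

\begin{lemma}\label{lem:swap}
Let $Z=(Z_1,Z_2,\ldots)$ be i.i.d.\ with distribution $Q$, and let
$U\sim\mathrm{Unif}[0,1]$ be independent of $Z$. There is a measurable function
$k$ with values in $\{1,2,\ldots\}$ such that, for every $x$ with
$D(\kappa_x\|Q)<\infty$, the index $K=k(x,Z,U)$ satisfies
\[
Z_K\sim\kappa_x,\qquad \E[\log K]\le D(\kappa_x\|Q)+\log e .
\]
\end{lemma}

\begin{IEEEproof}
Fix such an $x$ and let $r=d\kappa_x/dQ$. We construct the codebook and the
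index together. Draw $A_0\sim\kappa_x$ and $B_1,B_2,\ldots\sim Q$
independently. For $i=1,2,\ldots$, toss a fresh coin and set
\[
(A_i,Z_i)=
\begin{cases}
(B_i,A_{i-1}) & \text{with probability }\min\{1,\,r(B_i)/r(A_{i-1})\}
\quad\text{(a swap)},\\
(A_{i-1},B_i) & \text{otherwise.}
\end{cases}
\]
This step preserves the distribution $\kappa_x\times Q$. Indeed, if the pair
has density $r(a)$ at $(a,b)$ with respect to $Q\times Q$, then after the step
its density is
\[
r(a)-\min\{r(a),r(b)\}+\min\{r(b),r(a)\}=r(a).
\]
Step $i$ involves only $(A_{i-1},B_i)$, so by induction
$(A_i,Z_1,\ldots,Z_i)\sim\kappa_x\times Q^{i}$. Thus $Z$ is i.i.d.\ with
distribution $Q$, whatever the value of $x$.

Let $K$ be the time of the first swap. Given $A_0=a$, it is geometric with
success probability
\[
\alpha(a)=\frac{1}{r(a)}\int\min\{r(a),r(b)\}\,Q(db)>0 .
\]
In particular, $K$ is almost surely finite and $Z_K=A_0\sim\kappa_x$.
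Restricting the integral to $\{b:r(b)\le r(a)\}$ gives
$\alpha(a)\ge\Phi(r(a))/r(a)$, where $\Phi$ is the distribution function of
$r(A_0)$. By Jensen's inequality,
\[
\E[\log K]\le\E\Big[\log\frac1{\alpha(A_0)}\Big]
\le D(\kappa_x\|Q)+\E\Big[\log\frac{1}{\Phi(r(A_0))}\Big].
\]
As for any distribution function, $\Pr\{\Phi(r(A_0))\le u\}\le u$. The last
expectation is therefore at most $\int_0^1\log(1/u)\,du=\log e$.

Finally, the same joint distribution of $(Z,K)$ is obtained by drawing $Z$
first and then using $U$ to draw $K$ from its conditional distribution given
$Z$. This defines $k$.\footnote{For measurability in $x$, recall that if finite
measures $\mu_x\ll\nu$ on a standard Borel space depend measurably on $x$, then
$d\mu_x/d\nu$ has a jointly measurable version. By martingale convergence, one
may take $\limsup_n\mu_x(C_n(z))/\nu(C_n(z))$, where $C_n(z)$ is the cell
containing $z$ in the $n$th of a refining sequence of finite partitions that
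generates the $\sigma$-algebra. Apply this first to $r$, and then to
$\Pr\{K=j\mid Z=z\}$, which is the density of $\Pr\{K=j,\,Z\in\cdot\,\}$ with
respect to $Q^{\infty}$. Set $k=1$ where $D(\kappa_x\|Q)=\infty$ or where these
conditional probabilities do not sum to one.}
\end{IEEEproof}

We next encode the index. For $s>0$ we have $\sum_{j\ge1}j^{-1-s}\le1+1/s$. By
Kraft's inequality, there is a prefix-free code in which $j$ has length
$\lceil(1+s)\log j+\log(1+1/s)\rceil$. Each parameter $\theta=(Q,s)$ thus
specifies a scheme: the two nodes share $W=(Z,U)$, the descriptor sends the
codeword of $K=k(X,Z,U)$, and the estimator outputs $Z_K$. Under any $P$ with
$D_P(Q)<\infty$, this scheme has the same risk as $\kappa$, and
\begin{align}
\E_P[|M|]&\le(1+s)\big(D_P(Q)+\log e\big)+\log(1+1/s)+1\nonumber\\
&\le(1+s)D_P(Q)+3s+\log(2e/s),\label{eq:rate}
\end{align}
where we used $\log(1+s)\le s\log e$ and $2\log e<3$.

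It remains to choose $\theta$. Write
$\rho(P)=\lambda^{-1}\E_P[\ell(\hat Y,Y)]$ for the scaled risk of $\kappa$, and
let
\begin{align*}
G(P,\theta)&=\rho(P)+(1+s)D_P(Q)+3s+\log(2e/s),\\
F(P)&=\rho(P)+\varphi(I_P).
\end{align*}
Thus $\lambda G$ bounds the cost of the scheme, and $\lambda F$ is the quantity
in the theorem. Note that $G$ is affine in $P$. When $F(P)$ is finite, the best
parameter for $P$ is
\[
\theta_P=(Q_P,s_P),\qquad s_P=\frac{\log e}{I_P+3}.
\]
More precisely, substituting~\eqref{eq:golden} into $G$ gives
\begin{equation}\label{eq:regret}
G(P,\theta)=F(P)+\Delta(\theta_P,\theta),
\end{equation}
where, for $\theta'=(Q',s')$ and $\theta=(Q,s)$,
\[
\Delta(\theta',\theta)=(1+s)D(Q'\|Q)
+\Big(\frac{s}{s'}-1-\ln\frac{s}{s'}\Big)\log e .
\]
This penalty is nonnegative and vanishes when $\theta=\theta'$. Give the
parameters the complete metric $\|Q-Q'\|+|\ln(s/s')|$. Then $\Delta$ is lower
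semicontinuous in $\theta$. Moreover, if $\Delta(\theta',\theta)\to0$, then the
distance between $\theta'$ and $\theta$ tends to zero. This follows from
Pinsker's inequality and the fact that $v-1-\ln v\to0$ forces $v\to1$.

\begin{lemma}\label{lem:center}
Suppose $\Gamma$ is convex and $V=\sup_{P\in\Gamma}F(P)<\infty$. Then there is
a parameter $\theta^*$ such that $G(P,\theta^*)\le V$ for all $P\in\Gamma$.
\end{lemma}

\begin{IEEEproof}
Since $\rho>-\infty$, the function $F$ is finite on $\Gamma$. For
$P,P'\in\Gamma$ and $0<t<1$, the mixture $R=(1-t)P'+tP$ lies in $\Gamma$, so
\begin{equation}\label{eq:mix}
V\ge F(R)=G(R,\theta_R)=(1-t)\,G(P',\theta_R)+t\,G(P,\theta_R).
\end{equation}
We apply this twice, first with $t=1/2$ and then with $t\to0$.

Call a sequence $(P_n)$ in $\Gamma$ \emph{maximizing} if $F(P_n)\to V$. For
such a sequence and $R=(P_m+P_n)/2$, equations \eqref{eq:regret}
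and~\eqref{eq:mix} give
\[
\Delta(\theta_{P_m},\theta_R)+\Delta(\theta_{P_n},\theta_R)
\le 2V-F(P_m)-F(P_n)\to0\qquad(m,n\to\infty).
\]
Hence $(\theta_{P_n})$ is Cauchy and has a limit $\theta^*$. The limit is the
same for all maximizing sequences, since any two of them can be interleaved.

Now fix $P\in\Gamma$. For $n\ge2$, choose $P_n\in\Gamma$ with
$F(P_n)\ge V-n^{-2}$, and let $R_n=(1-\frac1n)P_n+\frac1nP$.
By~\eqref{eq:mix} and $G\ge F$,
\[
V\ge F(R_n)\ge\Big(1-\frac1n\Big)\Big(V-\frac1{n^2}\Big)
+\frac1n\,G(P,\theta_{R_n}).
\]
Since $G(P,\theta_{R_n})\ge F(P)$, this shows that $(R_n)$ is maximizing, and
so $\theta_{R_n}\to\theta^*$. Rearranging the same inequality gives
$G(P,\theta_{R_n})\le V+1/n$. By~\eqref{eq:regret} and lower semicontinuity,
$G(P,\theta^*)\le V$.
\end{IEEEproof}

The theorem follows by combining the two lemmas.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
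For the upper bound, fix $\kappa$ and let $V=\sup_{P\in\Gamma}F(P)$. We must
show that $L^*_\lambda\le\lambda V$, so we may assume $V<\infty$. Use the
scheme with the parameter $\theta^*=(Q^*,s^*)$ from Lemma~\ref{lem:center}. For
each $P\in\Gamma$, the bound $G(P,\theta^*)\le V$ implies $D_P(Q^*)<\infty$.
The scheme therefore has risk $\lambda\rho(P)$, and by~\eqref{eq:rate} its
risk-rate cost is at most $\lambda G(P,\theta^*)\le\lambda V$.

The lower bound is the usual converse, as in~\cite{lwoe,sfrl}. Given any
scheme, let $\kappa_x$ be the distribution of $f(g(x,W),W)$. This channel does
not depend on $P$, and it has the same risk as the scheme under every $P$.
Since $M$ is prefix-free given $W$, and $W$ is independent of $X$,
\[
\E_P[|M|]\ge H(M|W)\ge I(X;M|W)=I(X;M,W)\ge I_P .
\]
Multiply by $\lambda$, add the risk, and take the supremum over $P$ and the
infimum over schemes.
\end{IEEEproof}

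\begin{rem}
When $\Gamma=\{P\}$, Lemma~\ref{lem:center} is unnecessary, since we can take
$\theta^*=\theta_P$. Better constants are known in this
case~\cite{optconst,functional}, and we have not tried to optimize $c$. We also
make no claim about the computational cost of the descriptor.
\end{rem}

\section{Applications}

\subsection{The Minimax Risk-information Cost}

Let $\tilde L^*_\lambda$ denote the lower bound in Theorem~\ref{thm:main},
which is the design criterion proposed in~\cite{lwoe}. Suppose $\ell\ge0$, as
in the regression and classification problems studied there. If a channel
satisfies $\E_P[\ell(\hat Y,Y)]+\lambda I_P\le T$ for all $P\in\Gamma$, then
$I_P\le T/\lambda$ on $\Gamma$. Applying Theorem~\ref{thm:main} and letting $T$
decrease to $\tilde L^*_\lambda$, we obtain for convex $\Gamma$
\[
\tilde L^*_\lambda\le L^*_\lambda\le
\tilde L^*_\lambda+\lambda\log\big(\lambda^{-1}\tilde L^*_\lambda+3\big)
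+3.36\,\lambda .
\]
The corresponding gap in~\cite{lwoe} is
$2\lambda\log(\lambda^{-1}\tilde L^*_\lambda+1)+7\lambda$.

\subsection{Strong Functional Representation}

The swap construction also recovers the result of~\cite{sfrl} that is quoted
in~\cite{lwoe}. Suppose $I_P<\infty$ and take $\theta=\theta_P$. Then $W=(Z,U)$
is independent of $X$, and $\hat Y=Z_K$ is a function of $(X,W)$. The entropy
of $K$ is at most its cross entropy with the power law, which
obeys~\eqref{eq:rate} without the bit spent on rounding. Hence
\[
H(\hat Y|W)\le H(K)\le\varphi(I_P)-1<I_P+\log(I_P+1)+4 .
\]

\end{document}
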